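\documentclass[12pt]{article}
\usepackage{amsthm, amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}

\title{A Short Proof of Adiabatic Invariance\\ for Partially Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Khodaeian, Kourliouros and Turaev attached actions to a Hamiltonian system with $k$ commuting integrals and showed that, when the common levels are ergodic, these actions are integrals of the averaged system and adiabatic invariants. We give a short proof of both facts. The derivative of an action along the averaged system is a period of a closed form. Averaging this form along the frozen flow preserves its periods and sends it to zero in $L^1$, so the periods vanish. Adiabatic invariance then follows by a direct computation, without Anosov's averaging theorem.
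\end{abstract}

\section{Introduction}

Let $H(y;\theta)$ be a $C^\infty$ function of $y=(q,p)\in\R^{2n}$ and of a real parameter $\theta$, and let the parameter drift at a small rate $\varepsilon>0$:
\begin{equation}\label{full}
\dot q=\partial_pH,\qquad \dot p=-\partial_qH,\qquad \dot\theta=\varepsilon .
\end{equation}
We call (\ref{full}) the {\em full system}. Setting $\varepsilon=0$ gives the {\em frozen system}, whose flow we denote by $\varphi^s$.

Suppose that, on an open set of points $(y,\theta)$, the frozen system has smooth integrals $\bH=(H_1=H,H_2,\dots,H_k)$, $1\le k\le n$, with $\{H_i,H_j\}=0$ and with linearly independent gradients in $y$. As in \cite{KKT}, their common levels $\M_{h,\theta}=\{y:\bH(y;\theta)=h\}$ are taken to be compact and to form a smooth, locally trivial family over a region $D\subset\R^k\times\R$. Each level carries the {\em Liouville measure} $\mu_{h,\theta}$, the probability measure proportional to $\delta(h-\bH(y;\theta))\,dy$. It has a smooth positive density and is preserved by $\varphi^s$. We call the level {\em ergodic} if $\varphi^s$ is ergodic for this measure.

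Along the full system, $\dot\bH=\varepsilon\,\partial_\theta\bH$. Replacing the right-hand side by its mean over the level produces the {\em averaged system}
\begin{equation}\label{averaged}
\frac{dh}{d\theta}=\overline F(h,\theta):=\int\partial_\theta\bH\;d\mu_{h,\theta}.
\end{equation}
An {\em adiabatic invariant} is a function of $(\bH,\theta)$ which, for most initial conditions, changes little over times of order $1/\varepsilon$.

Two examples are classical \cite{AKN,LM}. For $k=n$ one has the actions $\oint p\,dq$ of the Liouville tori. For $k=1$ and ergodic energy levels one has the volume enclosed by the level, by the work of Anosov \cite{An} and Kasuga \cite{Ka}. Khodaeian, Kourliouros and Turaev \cite{KKT} recently defined actions for every $k$ and proved that {\em if a dense set of levels is ergodic, the actions are integrals of the averaged system; if almost every level is ergodic, they are adiabatic invariants}. These are Theorems 2.2 and 2.4 of \cite{KKT}, and Theorems \ref{integral} and \ref{adiabatic} below.

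The only earlier proof that we know is the one in \cite{KKT}. It carries a submanifold forward by the full system, projects it to a level, carries it back, and compares the result with the original by estimates that grow exponentially in time. The submanifold is then deformed so that it mostly avoids the points where time averages converge slowly. Finally, Anosov's theorem is invoked to pass from the averaged system to the full one.

We keep from \cite{KKT} the definition of the actions and the idea of bounding their change by the gap between the time and space averages of $\partial_\theta\bH$. The simplification comes from {\em differentiating the action first and averaging afterwards}. The first theorem then concerns one closed form on one level. The full system and the parameter $\varepsilon$ do not enter, and Poincar\'e duality removes the need to choose a good submanifold. The closed form is a higher-degree analogue of the flux of a symplectic or Lagrangian isotopy \cite{MS}, and the use of ergodic averages together with closed forms goes back to Schwartzman \cite{Sch}.

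For the second theorem we add a small correction to the action, obtained by solving the homological equation approximately. This is Kasuga's method \cite{Ka,LM}, and it replaces the appeal to Anosov's theorem (for a short proof of the latter, due mainly to Dolgopyat, see \cite[Section 2.3]{Wr}). Apart from calculus, the two proofs use only the mean ergodic theorem and Poincar\'e duality.

\section{Actions in the averaged and the full systems}

Put $\alpha=\sum p_i\,dq_i$, $\omega=d\alpha$, and
\[
\lambda=\alpha\wedge\omega^{n-k},\qquad \Omega=d\lambda=\omega^{n-k+1}.
\]
The Hamiltonian vector fields of $H_1,\dots,H_k$ are independent and tangent to each level $\M$, and they lie in the kernel of $\omega|_\M$ because $dH_i|_\M=0$. As $\dim\M=2n-k$, the rank of $\omega|_\M$ is at most $2n-2k$. Hence
\begin{equation}\label{vanish}
\Omega|_\M=0,
\end{equation}
that is, $\lambda$ is closed on every level.

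\begin{definition}[\cite{KKT}]
The action of a homology class $c$ of dimension $2n-2k+1$ in $\M_{h,\theta}$ is
\[
J_c(h,\theta)=\int_c\lambda .
\]
\end{definition}

In \cite{KKT}, $c$ is a cobordism class of closed oriented submanifolds of the level. That case is included, since cobordant submanifolds are homologous. Local triviality carries $c$ to nearby levels and makes $J_c$ a smooth function on any ball in $D$.

We record the two standard facts that we need. Let
\[
f(y,\theta)=\partial_\theta\bH(y;\theta)-\overline F(\bH(y;\theta),\theta),
\qquad
f_\tau=\frac1\tau\int_0^\tau f\circ\varphi^s\,ds .
\]
The function $f$ has zero mean on each level, so the {\em mean ergodic theorem} gives
\begin{equation}\label{ergodic}
\lim_{\tau\to\infty}\int|f_\tau|\,d\mu_{h,\theta}=0
\quad\mbox{if $\M_{h,\theta}$ is ergodic.}
\end{equation}
Next, a level $\M$ is a closed oriented manifold. By {\em Poincar\'e duality} \cite[\S5]{BT}, for each class $c$ there is a smooth $(k-1)$-form $\eta$ on $\M$ such that
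\begin{equation}\label{dual}
\int_c\beta=\int_\M\beta\wedge\eta
\quad\mbox{for every closed $(2n-2k+1)$-form $\beta$.}
\end{equation}

\begin{theorem}\label{integral}
Suppose that $\M_{h,\theta}$ is ergodic for a dense set of $(h,\theta)$ in a ball $B\subset D$. Then every action $J_c$ is an integral of the averaged system (\ref{averaged}) in $B$:
\begin{equation}\label{conserved}
\partial_\theta J_c+\partial_hJ_c\cdot\overline F=0 .
\end{equation}
\end{theorem}

\begin{proof}
By continuity, it suffices to prove (\ref{conserved}) at a point $(h_0,\theta_0)$ whose level $\M$ is ergodic. For a vector field $W:\M\to\R^{2n}$, not necessarily tangent to $\M$, write $\beta_W=(\iota_W\Omega)|_\M$. By (\ref{vanish}), only the normal component of $W$ contributes to $\beta_W$. The differential $d\bH$ (taken in $y$) is injective on normal vectors and $\M$ is compact, so
\begin{equation}\label{pointwise}
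|\beta_W|\le C\,|d\bH(W)|
\end{equation}
at every point of $\M$, with $C$ independent of $W$.

Let $h(\theta)$ solve (\ref{averaged}) with $h(\theta_0)=h_0$. Choose a smooth family of diffeomorphisms $e_\theta:\M\to\M_{h(\theta),\theta}$ with $e_{\theta_0}=\mathrm{id}$, and put $V=\partial_\theta e_\theta|_{\theta_0}$. Differentiating $\bH(e_\theta(y);\theta)=h(\theta)$ gives $d\bH(V)=-f$. By Cartan's formula,
\[
\partial_\theta\big|_{\theta_0}\,e_\theta^*\lambda=\beta_V+d\big((\iota_V\lambda)|_\M\big).
\]
Each $e_\theta^*\lambda$ is closed, and its integral over $c$ is $J_c(h(\theta),\theta)$. Therefore $\beta_V$ is closed, and the left-hand side of (\ref{conserved}) equals $\int_c\beta_V$.

Now average $V$ along the frozen flow at $\theta=\theta_0$:
\[
V_\tau(y)=\frac1\tau\int_0^\tau\big(d\varphi^s(y)\big)^{-1}\,V(\varphi^s y)\,ds ,
\]
where $d\varphi^s(y)$ is the derivative in $\R^{2n}$. Since $\varphi^s$ preserves $\bH$ and $\Omega$,
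\[
d\bH(V_\tau)=-f_\tau,\qquad
\beta_{V_\tau}=\frac1\tau\int_0^\tau(\varphi^s)^*\beta_V\,ds .
\]
The maps $\varphi^s|_\M$ are homotopic to the identity, so $\beta_{V_\tau}$ is closed and has the same integral over $c$ as $\beta_V$. By (\ref{dual}) and (\ref{pointwise}),
\[
\left|\int_c\beta_V\right|=\left|\int_\M\beta_{V_\tau}\wedge\eta\right|
\le C'\int|f_\tau|\,d\mu_{h_0,\theta_0},
\]
with $C'$ independent of $\tau$. By (\ref{ergodic}), the right-hand side tends to zero as $\tau\to\infty$.
\end{proof}

We turn to the full system. Let $U$ be a region whose closure is a compact subset of $D$, and let $\bU=\{(y,\theta):(\bH(y;\theta),\theta)\in U\}$. Write $x(t)$ for the solution of (\ref{full}) that starts at $x=(y,\theta)$, and put $R_c(x)=J_c(\bH(y;\theta),\theta)$.

The action may be multi-valued. In that case we fix a branch of $J_c$ on each of finitely many closed balls in $D$ whose interiors cover $\overline U$, start from one of these branches, and continue it along the solution. A path of bounded length in $\overline U$ splits into a bounded number of arcs, each lying in one ball. Such paths therefore lead to only finitely many branches, and the derivatives of $J_c$ of any given order are uniformly bounded along them, just as in the single-valued case.

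\begin{theorem}\label{adiabatic}
Suppose that $\M_{h,\theta}$ is ergodic for Lebesgue almost every $(h,\theta)\in U$. Then $R_c$ is an adiabatic invariant. Namely, given $T,\delta,\nu>0$, there is $\varepsilon_0>0$ such that, for each $\varepsilon\in(0,\varepsilon_0)$ and all $x\in\bU$ outside a set $\mathcal B_\varepsilon$ of Lebesgue measure less than $\nu$,
\[
|R_c(x(t))-R_c(x)|<\delta
\]
as long as $0\le t\le T/\varepsilon$ and the solution has not left $\bU$.
\end{theorem}

\begin{proof}
Let $t_\varepsilon(x)$ be the smaller of $T/\varepsilon$ and the first exit time from $\bU$, and let
\[
\Delta_\varepsilon(x)=\sup_{0\le t<t_\varepsilon(x)}|R_c(x(t))-R_c(x)| .
\]
We take $\mathcal B_\varepsilon=\{\Delta_\varepsilon\ge\delta\}$. By Markov's inequality, it is enough to show that $\int_\bU\Delta_\varepsilon\,dx\to0$ as $\varepsilon\to0$. The constants below do not depend on $x$ or $\varepsilon$, and depend on $\tau$ only where indicated.

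For $t<t_\varepsilon(x)$ the point $(\bH,\theta)$ moves in $U$ with speed $O(\varepsilon)$, so its path has bounded length. The vector $a=\partial_hJ_c$, evaluated on this path, thus satisfies $|a|\le C$ and $|\dot a|\le C\varepsilon$. Theorem \ref{integral} applies in every ball in $U$ and gives
\[
\dot R_c=\varepsilon\,(\partial_\theta J_c+a\cdot\partial_\theta\bH)=\varepsilon\,a\cdot f .
\]
Fix $\tau>0$ and consider the smooth function
\[
u=\int_0^\tau\Big(1-\frac s\tau\Big)\,f\circ\varphi^s\,ds .
\]
Integration by parts shows that its derivative along the frozen flow is $f_\tau-f$. Along the full system, then, $\dot u=f_\tau-f+\varepsilon\,\partial_\theta u$. Since $u$ and $\partial_\theta u$ are bounded on the relatively compact set $\bU$,
\[
\frac d{dt}\,(R_c+\varepsilon\,a\cdot u)=\varepsilon\,a\cdot f_\tau+O_\tau(\varepsilon^2),
\]
and therefore
\[
\Delta_\varepsilon(x)\le C_\tau\,\varepsilon+C\varepsilon\int_0^{t_\varepsilon(x)}|f_\tau(x(t))|\,dt .
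\]
The vector field (\ref{full}) has zero divergence in $\R^{2n+1}$. So, for each $t$, the map $x\mapsto x(t)$ is a volume-preserving embedding of $\{x\in\bU:t<t_\varepsilon(x)\}$ into $\bU$. Integrating the last inequality over $x$, we obtain
\[
\limsup_{\varepsilon\to0}\int_\bU\Delta_\varepsilon\,dx\le CT\int_\bU|f_\tau|\,dx .
\]
The conditional measures of $dx$ on the levels are the $\mu_{h,\theta}$, and $|f_\tau|\le\sup_\bU|f|$. By (\ref{ergodic}) and dominated convergence, the right-hand side tends to zero as $\tau\to\infty$.
\end{proof}

\medskip
\noindent\textbf{On the statement of Theorem \ref{adiabatic}.}
We have made explicit two conventions that the wording in \cite{KKT} omits: $U$ is relatively compact in $D$, and the exceptional set depends on $\varepsilon$. Both are part of Anosov's theorem (see \cite[Theorem 2.1.1]{Wr}), from which \cite{KKT} deduces the result. For an arbitrary region, the theorem applies in every relatively compact subregion. The following examples, which play no role in the proofs, show that neither convention can be dropped.

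{\em Compactness.} Let $n=k=1$, and take the $C^\infty$ Hamiltonian equal to $e^{1/\theta}(\theta^2p^2+\theta^{-2}q^2)$ for $\theta<0$ and to $0$ for $\theta\ge0$. For $\theta<0$ and $h>0$ each level is a periodic orbit, hence ergodic, and the action is $R=\pi(\theta^2p^2+\theta^{-2}q^2)$. Whatever $\varepsilon$ is, almost every solution reaches $\theta=0$ with $q\ne0$, so $R\to\infty$ along it. For $U=\{-1<\theta<0,\ 1<J<4\}$ and $T=\delta=1$, the conclusion thus fails at almost every initial point with $2<R<3$.

{\em Dependence on $\varepsilon$.} This is a Hamiltonian variant of Neishtadt's pendulum example; see \cite[Section 2.1]{Wr} and \cite{BK}. Let $n=k=2$, let $(P_j,\phi_j)$ be symplectic polar coordinates, and put
\[
H_2=I:=P_1-10+2\theta\sin\phi_1,\qquad H=P_2+\tfrac12(I-\theta)^2
\]
on the set $|I|<3$, $|\theta|<3$, $0<P_2<3$. The levels are tori with frequencies $(I-\theta,1)$, so almost all are ergodic, and $2\pi(I+10)$ is an action. In the full system $P_2$ is constant, $\dot I=2\varepsilon\sin\phi_1$ and $\dot\phi_1=I-\theta$. Hence
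\[
E=\frac{(I-\theta)^2}{2\varepsilon}+w(\phi_1),\qquad w(\phi)=\phi+2\cos\phi,
\]
is conserved, where $\phi_1$ is lifted to $\R$. Fix any initial point with $|\theta|<\frac12$, $0<I-\theta<\frac12$ and $1<P_2<2$. As $\varepsilon\to0$, $E$ grows continuously to infinity, so there are arbitrarily small $\varepsilon$ for which $E$ is the value of $w$ at a local maximum to the right of $\phi_1(0)$. This value exceeds all values of $w$ to the left of the maximum, so $\phi_1$ approaches the maximum without reaching it, and $I-\theta=\dot\phi_1$ stays positive. It follows that $|I-I(0)|$ reaches $1$ before time $2/\varepsilon$, while the solution is still in the compact set $|I|\le2$, $|\theta|\le\frac52$, $1\le P_2\le2$. An exceptional set independent of $\varepsilon$ would have to contain this whole open set of initial points.

\end{document}
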